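\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\go}{\mathcal{G}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\ind}{\mathcal{J}}
\newcommand{\cone}{\mathcal{D}}

\begin{document}

\title{\textbf{A short proof that Pomeau-Manneville \\ maps are
global-local mixing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bonanno and Lenci on global-local
  mixing for interval maps with full increasing branches and an indifferent
  fixed point. It rests on two facts: the infinite-volume averages in the
  theorem are Lebesgue mean values at the fixed point, and the transfer
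  operator preserves the densities that are decreasing up to a fixed
  exponential factor. The growth condition on the branches assumed in the
  original theorem is not needed.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Pomeau-Manneville maps \cite{pm} are interval maps that expand everywhere
except at a fixed point, near which they have the form
$T(x) = x + \kappa x^{p+1} + o(x^{p+1})$. The best-known examples are
$x \mapsto x + x^{p+1}$ mod 1 and the maps of Liverani, Saussol and Vaienti
\cite{lsv}. For $p \ge 1$ their absolutely continuous invariant measure $\mu$
is infinite. Global-local mixing, a notion due to Lenci \cite{limix}, then
asks that
\begin{equation}
  \lim_{n\to\infty} \int_0^1 (F \circ T^n)\, g \, d\mu =
  \left( \lim_{a\to0^+} \frac1{\mu([a,1])} \int_a^1 F \, d\mu \right)
  \int_0^1 g \, d\mu ,
\end{equation}
for integrable $g$ and for bounded $F$ such that the limit on the right exists.

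Bonanno and Lenci \cite[Thm.~2.4]{bl}, building on their work with Giulietti
\cite{bgl}, established this property for a wide family of maps, with a
restriction on $F$ when $p=1$. They conjugate $T$ to a map of the half-line,
where a growth condition on the branches, called (A5), makes the decreasing
densities an invariant cone. They reach general $g$ through Lin's
characterization of exactness. Finally they return to the measure $\mu$ by a
lengthy comparison of weighted averages, in which the exponent of the weight
is changed in small steps.

Two later papers dispense with (A5). Canestrari and Lenci \cite{cl} use cones
related to logarithmic derivatives, and treat the smaller class of uniformly
global observables. Coates and Melbourne \cite{cm} cover far more general
systems and also lift the restriction on $F$ for $p=1$, two extensions that we
do not pursue. Their proof starts from the asymptotics of the transfer
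operator given by operator renewal theory \cite{g,mt}, and continues with
estimates on return times and Jacobians.

Here we prove the whole theorem of \cite{bl}, without (A5), by working with
the Lebesgue measure on the original interval. For maps with convex branches
the idea takes a few lines. An integration by parts shows that the observables
$F$ in the theorem are exactly the bounded functions for which
\begin{equation} \label{mean}
  \ell = \lim_{a\to0^+} \frac1a \int_0^a F(x) \, dx
\end{equation}
exists, and that $\ell$ is their infinite-volume average. By convexity, a
decreasing probability density stays decreasing under the dynamics, so at all
times it is a mixture of uniform densities on intervals $(0,a)$. Since its
mass moves towards 0, only small values of $a$ matter in the long run, and the
integral of $F$ tends to $\ell$. When convexity holds only near the fixed
point, it is enough to replace `decreasing' by `$e^{Cx}$ times decreasing'.

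The tools have clear precedents. Slicing a monotone density into level sets to
obtain global-local mixing is the idea of \cite{bgl,bl}. The invariance of
decreasing densities under convex branches was used by Lasota and Yorke
\cite{ly}, and the exponential factor comes from a one-sided version of the
usual distortion estimate. The cone of \cite{lsv} imposes two monotonicity
conditions on a density $u$, namely that $u$ decreases and that $x^{p+1}u(x)$
increases. In these terms \cite{bl} works with the second condition, whose
invariance is the purpose of (A5). Our observation is that, once the average
is written as (\ref{mean}), the first condition does the job. The only
dynamical result we quote is Thaler's classical Theorem \ref{thm-thaler},
which is also the starting point of \cite{bl}.

Section \ref{sec-setup} contains the definitions and the statement. In Section
\ref{sec-mean} we prove mixing for the observables satisfying (\ref{mean}),
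and in Section \ref{sec-pf} we deduce the main theorem. Two elementary lemmas
are proved in the Appendix.

\section{Setup and results}
\label{sec-setup}

We follow the notation of \cite{bl}. The Lebesgue measure is $m$, the integral
of $f$ against a measure $\nu$ is $\nu(f)$, and `decreasing' means
non-increasing. Let $0 = a_0 < a_1 < \cdots$ be a finite sequence ending at 1
or an infinite sequence converging to 1, and let $\ind$ index the intervals
$(a_j,a_{j+1}]$. We consider maps $T : (0,1] \to (0,1]$ with the following
properties.

\begin{itemize}
\item[(A1)] On $(a_j,a_{j+1}]$, $T$ agrees with an increasing homeomorphism
  $\tau_j : [a_j,a_{j+1}] \to [0,1]$, twice differentiable in the interior of
  its domain.

\item[(A2)] For some $\kappa>0$ and $p\ge1$, $\tau_0(x) = x + \kappa x^{p+1} +
  o(x^{p+1})$ as $x\to0^+$. For some $b_o \in (0,a_1)$, $\tau_0$ is strictly
  convex on $[0,b_o]$. Hence $T' > 1$ and $T'' \ge 0$ on $(0,b_o)$.

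\item[(A3)] $T' \ge \Lambda$ on $[b_o,1) \setminus \{a_j\}_j$, for a constant
  $\Lambda>1$.

\item[(A4)] $|T''| \le K (T')^2$ on $(0,1) \setminus \{a_j\}_j$, for a
  constant $K>0$.
\end{itemize}

The inverse branches are denoted $\phi_j := \tau_j^{-1}$. The next result is
due to Thaler \cite{t80,t83}; see \cite[Thm.~2.1]{bl} for this formulation.

\begin{theorem} \label{thm-thaler}
  Let $T$ satisfy {\rm (A1)-(A4)}.
  \begin{itemize}
  \item[(a)] $T$ has an absolutely continuous invariant measure $\mu$, unique
    up to a factor. Its density is $h_\mu(x) = H_\mu(x)\, x^{-p}$, with $H_\mu$
    continuous and positive on $[0,1]$. In particular $\mu$ is infinite.
  \item[(b)] $T$ is exact: if $\mathcal{B}$ is the Borel $\sigma$-algebra,
    every set in $\bigcap_n T^{-n}\mathcal{B}$ is null or has null complement.
  \end{itemize}
\end{theorem}

Let $\nu$ be an infinite measure on $(0,1]$, equivalent to $m$ and finite on
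each $[a,1]$, $a>0$. The two cases of interest are $\mu$ and the measure
$\nu_p$ with density $x^{-p-1}$. The \emph{local observables} are the elements
of $L^1(\nu)$. The \emph{global observables} are the functions $F \in L^\infty$
for which the \emph{infinite-volume average}
\begin{equation}
  \overline{\nu}(F) := \lim_{a\to0^+} \frac1{\nu([a,1])} \int_a^1 F \, d\nu
\end{equation}
exists. They form a space $\go(\nu)$.

\begin{definition}
  Let $\go \subseteq \go(\nu)$ and $\lo \subseteq L^1(\nu)$. The map $T$ is
  \textbf{global-local mixing} w.r.t.\ $\nu,\go,\lo$ if
  \begin{equation} \label{glm}
    \lim_{n\to\infty} \nu((F\circ T^n)\, g) = \overline{\nu}(F)\, \nu(g)
  \end{equation}
  whenever $F\in\go$ and $g\in\lo$. It is \textbf{fully global-local mixing}
  w.r.t.\ $\nu$ if one can take $\go = \go(\nu)$ and $\lo = L^1(\nu)$.
\end{definition}

\begin{theorem} \label{main-thm}
  Let $T$ satisfy {\rm (A1)-(A4)}.
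  \begin{itemize}
  \item[(a)] $T$ is fully global-local mixing w.r.t.\ $\nu_p$.
  \item[(b)] For $p>1$, $T$ is fully global-local mixing w.r.t.\ $\mu$.
  \item[(c)] For $p=1$, one has $\go(\nu_1) \subsetneq \go(\mu)$, the averages
    $\overline{\mu}$ and $\overline{\nu}_1$ agree on $\go(\nu_1)$, and $T$ is
    global-local mixing w.r.t.\ $\mu$, $\go(\nu_1)$, $L^1(\mu)$.
  \end{itemize}
\end{theorem}

\begin{remark}
  This is \cite[Thm.~2.4]{bl} without its hypothesis (A5), which requires
  $\sum_{k\ge j} (x/\phi_k(x))^{p+1} \phi_k'(x)$ to be non-decreasing for every
  $j$. That hypothesis does not follow from the others. For instance, the
  two-branch map with $\tau_0(x) = x+2x^2$ and $\phi_1(x) = (5+9x-4x^2)/10$
  satisfies (A1)-(A4), but the sum for $j=1$ equals $50/289$ at $x=1/2$ and
  tends to $1/10$ as $x \to 1$.
\end{remark}

\section{Mean values at the fixed point}
\label{sec-mean}

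Say that $F\in L^\infty$ has \emph{mean value $\ell$ at $0$} if (\ref{mean})
holds. All the dynamics in Theorem \ref{main-thm} is contained in the
following statement.

\begin{theorem} \label{thm-mean}
  Let $T$ satisfy {\rm (A1)-(A4)}. If $F \in L^\infty$ has mean value $\ell$
  at $0$, then, for all $g\in L^1(m)$,
  \begin{displaymath}
    \lim_{n\to\infty} m((F\circ T^n)\, g) = \ell\, m(g).
  \end{displaymath}
\end{theorem}

We use the transfer operator $Pu := \sum_{j\in\ind} \phi_j' \cdot
(u\circ\phi_j)$ on $L^1(m)$. A change of variables gives
$m((F\circ T^n)\, u) = m(F\, P^n u)$ for all $F \in L^\infty$, and in
particular $m(Pu) = m(u)$. Set $C := K\Lambda/(\Lambda-1)$ and
\begin{equation}
  \cone := \left\{ u \in L^1(m) \;\middle|\; e^{-Cx} u(x)
  \text{ is non-negative and decreasing on } (0,1) \right\}.
\end{equation}

\begin{lemma} \label{lem-cone}
  $P\cone \subseteq \cone$.
\end{lemma}

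\begin{proof}
If $u(x) = e^{Cx} v(x)$ belongs to $\cone$, then
\begin{equation}
  e^{-Cx} Pu(x) = \sum_{j\in\ind} w_j(x)\, v(\phi_j(x)), \qquad
  w_j(x) := \phi_j'(x)\, e^{C(\phi_j(x)-x)} > 0.
\end{equation}
Each $v\circ\phi_j$ is non-negative and decreasing, so it suffices to show
that $w_j$ is decreasing. With $y := \phi_j(x)$ we have $\phi_j'(x) = 1/T'(y)$,
whence
\begin{equation}
  (\log w_j)'(x) = -\frac{T''(y)}{T'(y)^2} - C\left( 1 - \frac1{T'(y)} \right).
\end{equation}
For $y<b_o$ both terms are non-positive, by (A2). For $y\ge b_o$ the
right-hand side is at most $K - C(1-1/\Lambda) = 0$, by (A3) and (A4).
\end{proof}

We also need the well-known fact that mass accumulates at the fixed point
(cf.\ the local-local mixing of \cite{lpmu}). Its proof, in Appendix
\ref{app-escape}, is the only place where exactness is used.

\begin{lemma} \label{lem-escape}
  For every $\delta\in(0,1)$, $m(T^{-n}[\delta,1]) \to 0$ as $n\to\infty$.
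\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-mean}]
Subtracting a constant from $F$, we assume $\ell=0$. The functionals
$g \mapsto m((F\circ T^n)\, g)$ have norm at most $\|F\|_\infty$, and the
functions $e^{Cx} 1_{(0,b)}(x)$, $0<b\le1$, span a dense subspace of $L^1(m)$.
So we may take $g$ to be one of them. Then $g \in \cone$ and $g \le e^C$.

Fix $\eps>0$. Since $\int_0^a F(x) e^{Cx} dx = \int_0^a F(x)\, dx + O(a^2) =
o(a)$, there is $\delta\in(0,1)$ such that
\begin{equation} \label{slice}
  \left| \int_0^a F(x)\, e^{Cx} dx \right| \le \eps \int_0^a e^{Cx} dx
  \qquad \text{for all } a \in [0,\delta].
\end{equation}
By Lemma \ref{lem-cone}, $P^n g(x) = e^{Cx} v_n(x)$ with $v_n$ non-negative
and decreasing. Thus, for $t>0$, the set $\{ x\in(0,\delta) \mid v_n(x)>t \}$
is an interval, possibly empty, with endpoints $0$ and $a_n(t) \in [0,\delta]$.
Fubini's Theorem and (\ref{slice}) give
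\begin{equation}
\begin{split}
  \left| \int_0^\delta F\, P^n g \, dm \right|
  &= \left| \int_0^\infty \!\! \int_0^{a_n(t)} F(x)\, e^{Cx} dx\, dt \right| \\
  &\le \eps \int_0^\infty \!\! \int_0^{a_n(t)} e^{Cx} dx\, dt
  = \eps \int_0^\delta P^n g \, dm \le \eps\, m(g).
\end{split}
\end{equation}
On the remaining interval,
\begin{equation}
  \left| \int_\delta^1 F\, P^n g \, dm \right|
  \le \|F\|_\infty \int_{T^{-n}[\delta,1]} g \, dm
  \le e^C \|F\|_\infty \, m(T^{-n}[\delta,1]),
\end{equation}
which tends to 0 by Lemma \ref{lem-escape}. Hence
$\limsup_n |m(F\, P^n g)| \le \eps\, m(g)$, and $\eps$ is arbitrary.
\end{proof}

\section{Proof of the main theorem}
\label{sec-pf}

It remains to compare mean values at 0 with infinite-volume averages. This
involves no dynamics and is done in Appendix \ref{app-avg}.

\begin{lemma} \label{lem-avg}
  Let $\nu$ have density $H(x)\, x^{-s}$, where $s\ge1$ and $H$ is continuous
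  and positive on $[0,1]$.
  \begin{itemize}
  \item[(a)] If $F\in L^\infty$ has mean value $\ell$ at $0$, then
    $F\in\go(\nu)$ and $\overline{\nu}(F) = \ell$.
  \item[(b)] If $s>1$, every $F\in\go(\nu)$ has a mean value at $0$.
  \item[(c)] If $s=1$, the function $\cos(\log x)$ belongs to $\go(\nu)$ and
    has no mean value at $0$.
  \end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The lemma applies to $\nu=\nu_p$ with $s=p+1$ and, by Theorem
\ref{thm-thaler}\emph{(a)}, to $\nu=\mu$ with $s=p$. In either case, let $F$
have mean value $\ell$ at 0 and let $g\in L^1(\nu)$. Then
$\overline{\nu}(F)=\ell$ by Lemma \ref{lem-avg}\emph{(a)}, and Theorem
\ref{thm-mean}, applied to $g\, \frac{d\nu}{dm} \in L^1(m)$, gives (\ref{glm}).

By Lemma \ref{lem-avg}\emph{(b)}, this covers every $F\in\go(\nu_p)$ and, when
$p>1$, every $F\in\go(\mu)$. All the assertions follow, apart from the
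strictness of the inclusion $\go(\nu_1) \subseteq \go(\mu)$ for $p=1$. For
that, Lemma \ref{lem-avg}\emph{(b)-(c)} shows that $\cos(\log x)$ lies in
$\go(\mu) \setminus \go(\nu_1)$.
\end{proof}

\appendix

\section{Appendix: Two elementary lemmas}

\subsection{Proof of Lemma \ref{lem-escape}}
\label{app-escape}

Composition with $T$ is an isometry of $L^2(\mu)$, so the subspaces
$\{ f\circ T^n \mid f\in L^2(\mu) \}$ are closed and decrease with $n$. A
function in their intersection is constant, by exactness, and thus zero,
because $\mu$ is infinite. Therefore the orthogonal projections $\Pi_n$ onto
these subspaces converge strongly to 0. The function $\psi := 1/h_\mu$ is
bounded, so $\mu(\psi^2) = m(\psi) < \infty$. By the Cauchy-Schwarz inequality,
\begin{equation}
\begin{split}
  m(T^{-n}[\delta,1]) &= \mu\big( (1_{[\delta,1]}\circ T^n)\, \psi \big)
  = \mu\big( (1_{[\delta,1]}\circ T^n)\, \Pi_n\psi \big) \\
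  &\le \mu([\delta,1])^{1/2}\, \|\Pi_n\psi\|_{L^2(\mu)} ,
\end{split}
\end{equation}
and the last expression tends to 0. \qed

\subsection{Proof of Lemma \ref{lem-avg}}
\label{app-avg}

We integrate by parts, as is customary in the theory of regular variation
\cite[Sect.~1.6]{bgt} and as is done for one inclusion in
\cite[Prop.~A.2]{bl}. The function in \emph{(c)} serves a similar purpose in
\cite{cl}. For $F\in L^\infty$, set
\begin{equation}
  \Phi(a) := \int_0^a F(x)\, dx, \quad
  \Gamma(a) := \int_a^1 \frac{F(x)}{x^s}\, dx, \quad
  V(a) := \int_a^1 \frac{dx}{x^s} .
\end{equation}
All asymptotics refer to $a\to0^+$. Since $V(a)\to\infty$ and $H$ is
continuous, we have $\int_a^1 F\, d\nu = H(0)\, \Gamma(a) + o(V(a))$ and
$\nu([a,1]) \sim H(0)\, V(a)$. So $F\in\go(\nu)$ if and only if $\Gamma/V$ has
a limit, and this limit is $\overline{\nu}(F)$. In \emph{(a)} and \emph{(b)}
we subtract a constant from $F$ so that the given average is zero.

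\medskip\noindent
\emph{(a)} Suppose that $\Phi(a)=o(a)$. Since $a^{1-s} = O(V(a))$ and
$V(a)\to\infty$,
\begin{equation}
  \Gamma(a) = \Phi(1) - \frac{\Phi(a)}{a^s}
  + s\int_a^1 \frac{\Phi(x)}{x}\, \frac{dx}{x^s} = o(V(a)).
\end{equation}

\noindent
\emph{(b)} Suppose that $\Gamma(a) = o(V(a))$. For $s>1$ this says that
$a^{s-1}\Gamma(a) \to 0$, so
\begin{equation}
  \Phi(a) = -\int_0^a x^s\, \Gamma'(x)\, dx
  = -a^s\, \Gamma(a) + s\int_0^a x^{s-1}\, \Gamma(x)\, dx = o(a).
\end{equation}

\noindent
\emph{(c)} For $s=1$ and $F(x) = \cos(\log x)$, the function
$\Gamma(a) = -\sin(\log a)$ is bounded, so $\overline{\nu}(F)=0$. However,
$\Phi(a)/a = \frac12 \big( \cos(\log a) + \sin(\log a) \big)$ has no
limit. \qed

\end{document}
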